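# Symmetric Cubes and the Problem of Kollár and Larsen

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V=\mathbb F^d$, where $\mathbb F$ is algebraically closed of characteristic $\ell\ge 0$. The problem of finding the closed subgroups of $GL(V)$ that are irreducible on $\mathrm{Sym}^k(V)$ arises for maximal subgroups of classical groups and for holonomy groups of stable vector bundles. Confirming a conjecture of Kollár and Larsen, Guralnick and Tiep [GT, Theorems 1.1, 1.2] solved it for $k\ge4$, up to one undecided case. In that case $k\in\{4,5\}$, $\ell\in\{5,7\}$, and the Monster $M$ acts in dimension $d<8900000$.

We show that this case does not occur. We also extend the classification to $k=3$, where three infinite families of further examples appear.

**Theorem 1.1.** *Let $d\ge3$ and $k\ge3$. Let $G\le GL(V)$ be Zariski closed and irreducible on $\mathrm{Sym}^k(V)$, and put $L=G^{(\infty)}$. Then $\ell=0$ or $\ell>k$, and one of the following holds.*

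(i) *$L=SL(V)$ or $Sp(V)$.*

(ii) *$\ell>0$, and $L$ is a quotient of $SL_d(q)$, $SU_d(q)$ or $Sp_d(q)$ with $q$ a power of $\ell$.*

(iii) *$k=3$, and one of the following holds.*

- (a) *$d=2^n$, and $G$ normalizes an irreducible subgroup $4\circ2^{1+2n}$.*
- (b) *$d=(3^n-1)/2$, $L$ is a quotient of $Sp_{2n}(3)$, and $V$ is a Weil module.*
- (c) *$d=(2^n-2)/3$ with $n\ge5$ odd, $L=U_n(2)$, and $V$ is a Weil module.*

(iv) *$d\le18$, and $(k,d,L)$ appears in Table I.*

(v) *$k=3$, $\ell>0$ divides $|L|$, and one of the following holds.*

- *$L=Ly$, $\ell=5$, and $250<d\le1108$.*
- *$L=B$ or $2B$, and $d<730000$.*
- *$L=M$, and $16582679\le d<1.76\cdot10^9$.*

*Conversely, (i)–(iv) give rise to examples. The families in (iii) do so for all the stated $n$ and all $\ell\ne2,3$.*

**Table I.**

| Condition | $(d,L)$ |
|---|---|
| $k\le5$ | $(6,2J_2)$, $(12,2G_2(4))$, $(12,6Suz)$ |
| $k\le4$, $\ell=5$ | $(3,3\mathsf A_7)$ |
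| $k=3$ | $(3,3\mathsf A_6)$, $(4,2\mathsf A_6)$, $(4,2\mathsf A_7)$, $(6,U_3(3))$, $(6,6L_3(4))$, $(6,6_1U_4(3))$, $(10,2M_{12})$, $(18,3J_3)$ |

No undecided case remains when $k\ge4$, nor when $k=3$ and $\ell=0$ or $\ell>71$. We have not been able to exclude (v), and we know of no example there. The case $k=2$ is not treated.

The Monster is removed for $k\ge4$ by a gap theorem. Its minimal modular degree was found by Griess and Smith [GS]. We show that the next degree is more than $84$ times as large.

**Theorem 1.2.** *Let $\ell\ge5$. The only nontrivial irreducible $\mathbb FM$-module of dimension less than $16582679$ is the reduction modulo $\ell$ of the module of dimension $196883$. In particular, it is orthogonal.*

This also removes the hypothesis on the Monster from [GT, Corollary 1.6].

**Corollary 1.3.** *Let $d\ge3$, and let a closed subgroup $G\le GL(V)$ be irreducible on $\mathrm{Sym}^k(V)$ for some $k\ge4$. Then $G$ is irreducible on $\mathrm{Sym}^m(V)$ for all $m\le k$. If $d>12$, then Theorem 1.1(i) or (ii) holds.*

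The closest earlier work on smaller powers is the following.

- Irreducible symmetric squares were studied in [MM] and [MMT]. In characteristic $0$, irreducibility of $\mathrm{Sym}^3(V)$ implies that of $\mathrm{Sym}^2(V)$, so those results apply to cubes. This reduction is not available in small positive characteristic.
- The complex groups that are irreducible on all the constituents of $V^{\otimes3}$ for the ambient classical group are classified in [GT2] and [BNRT].
- The "$Q$-linear large" modules of finite classical groups are treated in [MRT].
- The paper [GT] mentions the existence of infinite families for $k=3$. It also settles this case for large alternating groups and for eleven sporadic groups.

As in these papers, we look for small submodules of $\mathrm{Sym}^3(V)$ over large subgroups. For cubes the resulting inequalities are often tight. We supplement them with cubic invariants of monomial submodules and with dual pairs.

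For the Monster we compare $V$ with the known module over two $2$-local subgroups and count homomorphisms. This is in the spirit of Thompson's uniqueness proof [Th1], and it needs no decomposition numbers of $M$, $B$ or $Co_1$. Facts from published character tables are quoted, not recomputed.

Simple groups are named as in [Atlas], and numbered references to [GT] are to its arXiv version. A module is *orthogonal* if it has a nondegenerate invariant symmetric bilinear form. We write $X^H$ for the fixed points of $H$ on $X$, and $X_\chi$ for the weight space of a linear character $\chi$. Finally,
$$s(n)=n(n+1)(n+2)/6,\qquad W=\mathrm{Sym}^3(V).$$

## 2. Preliminaries

Most of the paper concerns the following hypothesis.

**(H)** *$\ell\ne2,3$ and $d\ge3$. The group $G\le GL(V)$ is finite and irreducible on $W$. Moreover $S\le G/Z(G)\le\mathrm{Aut}(S)$, where $S$ is a nonabelian simple group not of Lie type in characteristic $\ell$.*

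Under (H), the quasisimple group $L=G^{(\infty)}$ is irreducible on $V$, and $V|_L$ is not orthogonal [GT, Lemmas 2.1, 2.5, 2.13]. The hypothesis also holds for $V^*$. Since $W$ is irreducible,
$$s(d)^2\le|G/Z(G)|\le|\mathrm{Aut}(S)|.\tag{2.1}$$

**Lemma 2.1.** *Assume (H), let $H\le G$, and put $i=(G:Z(G)H)$.*

(i) *If $U\ne0$ is an $H$-submodule of $W$, then $s(d)\le i\dim U$.*

(ii) *If $X\subseteq V$ and $Y\subseteq\mathrm{Sym}^2(V)$ are nonzero $H$-submodules, then $s(d)\le i\dim X\dim Y$. If $V|_H$ has a nonzero orthogonal submodule, one may take $\dim Y=1$.*

*Proof.* The translates of $U$ span $W$, which gives (i). For (ii), take $U=XY$. An orthogonal submodule gives a fixed vector in $\mathrm{Sym}^2(V)$. ∎

**Lemma 2.2.** *Assume (H). Let $Q\le G$ be an $\ell'$-subgroup, and let $\chi$ be a linear character of $Q$ with $a=\dim V_\chi>0$.*

(i) *If the $N_G(Q)$-orbit of $\chi$ has length $r$, then*
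$$s(d)\le(G:N_G(Q))\,r\,s(a)\qquad\text{and}\qquad(r+1)(r+2)\le6\,(G:N_G(Q)).$$

(ii) *Let $K\le N_G(Q)$. Suppose that the stabilizer $K_\chi$ fixes a nonzero vector of $V_\chi$, and that the $K$-orbit of $\chi$ contains three characters with product $1$. Then $W^{QK}\ne0$.*

*Proof.* For (i), apply Lemma 2.1 to $\mathrm{Sym}^3(V_\chi)$, and use $s(d)\ge s(ra)\ge s(r)s(a)$.

In (ii), $K$ permutes a set of weight vectors $x_\alpha$ indexed by the orbit. The sum of the distinct monomials $x_\alpha x_\beta x_\gamma$ with $\alpha\beta\gamma=1$ is nonzero and fixed by $QK$. ∎

**Lemma 2.3.** *Assume (H), and suppose that $V|_L$ lifts to a complex character $\chi$. Then there is a divisor $t$ of $(G:Z(G)L)$ such that $s(d)/t$ divides the degree of every irreducible constituent of $\mathrm{Sym}^3\chi$. In particular, there are at most $t$ constituents, and $s(d)$ divides $|\mathrm{Aut}(S)|$.*

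*Proof.* By Clifford's theorem, $W|_L$ is a sum of $t$ simple modules of equal dimension. Since $G/Z(G)L$ is solvable, $t$ divides its order [Nav, Theorem 8.22]. Character degrees of $L$ divide $|S|$. ∎

**Lemma 2.4.** *Let $\ell\ne2$ and $\Gamma=\langle C,H\rangle$. Let $D\le C\cap H$ have index $3$ in $H$, with core $N$ such that $H/N\cong\mathsf S_3$. Let $\varepsilon$ be the nontrivial character of $D/N$. Then for all finite-dimensional $\mathbb F\Gamma$-modules $Y$ and $X$,*
$$\dim\mathrm{Hom}_\Gamma(Y,X)\ge\dim\mathrm{Hom}_C(Y,X)-\dim\mathrm{Hom}_D(Y\otimes\varepsilon,X).$$

*Proof.* The group $H/N$ acts on $\mathrm{Hom}_N(Y,X)$. The fixed space of each transposition has codimension $\dim\mathrm{Hom}_D(Y\otimes\varepsilon,X)$. Intersecting $\mathrm{Hom}_C(Y,X)$ with the fixed space of a transposition outside $D/N$ gives $\mathrm{Hom}_\Gamma(Y,X)$. ∎

## 3. The cross characteristic case

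Here $q=p^f$ with $p\ne\ell$. The small groups are collected in Table II of §5.

**Theorem 3.1.** *Assume (H), with $S$ of Lie type and not in Table II. Then Theorem 1.1(iii)(b) or (c) holds.*

### 3.1. Weil modules

Let $(\Gamma,\Gamma')$ be one of the following pairs:

- $(Sp_{2n}(q),O_3(q))$, with $q$ odd and $n\ge3$;
- $(GU_n(2),GU_3(2))$, with $n\ge7$.

Here $O_3(q)$ is the full orthogonal group. Put $\Gamma_0=[\Gamma,\Gamma]$, and let $\omega$ be a complex total Weil module of $\Gamma$ [Ger].

The Weil representation of $Sp_{6n}(q)$, resp. $GU_{3n}(2)$, gives an action of $\Gamma'$ on $\omega^{\otimes3}$ commuting with $\Gamma$. The monomial subgroup $\Delta=2\wr\mathsf S_3$, resp. $3\wr\mathsf S_3$, acts in the obvious way, up to a linear character. So for each irreducible constituent $\chi$ of $\omega$, the module $\mathrm{Sym}^3\chi$ is the $\theta$-eigenspace of $\Delta$ for some linear character $\theta$.

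Remove from $\omega^{\otimes3}$ the isotypic components of the Weil modules of $\Gamma_0$, and call the rest $\omega_0$. Then
$$\omega_0=\bigoplus_{\pi\in\mathrm{Irr}(\Gamma')}\pi\otimes\Theta(\pi),\qquad\text{with every }\Theta(\pi)\ne0.\tag{3.1}$$
To see this, take the centre of the unipotent radical of the stabilizer of a totally isotropic $3$-space. Its characters are forms in three variables. The weight space of the form defining $\Gamma'$ is a nonzero multiple of the regular $\Gamma'$-module, whereas Weil modules have only weights of rank at most $1$.

By (3.1), $\mathrm{Sym}^3\chi$ has at least as many irreducible constituents as $\mathrm{Ind}_\Delta^{\Gamma'}\theta$.

**Proposition 3.2.** *Let $\ell\ne2,3$, and let $(L,V)$ be as in Theorem 1.1(iii)(b) or (c). Then $N_{GL(V)}(L)$ is irreducible on $W$.*

*Proof.* For $Sp_4(3)$ and $U_5(2)$, the complex case is in [BNRT] and [GT2, Theorem 1.6]. The resulting characters, of degrees $20$ and $220$, have defect zero for every prime $\ell\ge5$. So we may use the pairs above, with $q=3$, resp. with $n$ odd.

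1) The character $|\omega|^2$ is the permutation character on the natural module, and $\omega^4=|\omega|^4$. By Witt's theorem, the numbers of $\Gamma_0$-orbits on pairs and on triples of vectors are
$$1+4+3=8,\qquad1+13+39+27=80$$
in the symplectic case, and
$$1+10+16=27,\qquad1+42+336+512=891$$
in the unitary case.

Thus the multiplicities in $\omega^{\otimes3}$ of the two, resp. three, constituents of $\bar\omega$ add up to $8$, resp. $27$. They contribute at least $32$, resp. $243$, to $\dim\mathrm{End}_{\Gamma_0}(\omega^{\otimes3})$. By (3.1), $\omega_0$ contributes at least $|\Gamma'|=48$, resp. $648$.

These bounds add up to $80$, resp. $891$, so equality holds. Hence no other Weil module occurs, and the $\Theta(\pi)$ are irreducible and pairwise distinct.

2) In the symplectic case let $\eta$ be the constituent of degree $(3^n-1)/2$. Then $\mathrm{Sym}^3\eta$ does not contain $\bar\eta$, by part 3) of the proof of [GT, Proposition 4.7]. The other constituent of $\bar\omega$ has the wrong central character. Since $\Delta=\Gamma'$, we conclude that $\mathrm{Sym}^3\eta=\Theta(\theta)$ is irreducible.

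In the unitary case let $\zeta$ be the constituent of degree $(2^n-2)/3$. It occurs three times in $\zeta^3$ [GT2, Theorem 1.5]. These copies are submodules for the ambient symplectic group, so none lies in $\mathrm{Sym}^3\zeta$. The other Weil characters are excluded by the action of $Z(\Gamma)$, because $\Gamma$ and $\Gamma_0$ have the same orbits on pairs.

A transposition in $\Delta$ has trace $(-1)^{3n}(-2)^{2n}=-2^{2n}$ on $\omega^{\otimes3}$. So $\theta$ is the sign character of $\mathsf S_3$. Now $\Gamma'=3^{1+2}{:}SL_2(3)$ and $\Delta=3^{1+2}{:}6$. Hence $\mathrm{Ind}\,\theta$ is the sum of the two nonreal characters of degree $2$ of $SL_2(3)$. Thus $\mathrm{Sym}^3\zeta$ is a sum of two distinct, complex conjugate irreducible characters.

3) The conjugation action of $\Gamma$ on $\mathrm{End}(\omega^{\otimes3})$ permutes, up to sign, a basis of operators from the Heisenberg group. So forming its invariants commutes with reduction modulo $\ell$. Since $\ell\nmid|\Gamma'|$, the idempotents of $\Gamma'$ and $\Delta$ also reduce. It follows that $\mathrm{End}_\Gamma(W)$ is $\mathbb F$, resp. $\mathbb F\times\mathbb F$.

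The group $\Gamma$ has an automorphism $\sigma$ that sends each element to a conjugate of its inverse [Won], [Wal]. So $X\mapsto(X^\sigma)^*$ fixes every simple module, and it fixes $W$. Each simple submodule of $W$ is therefore also a quotient of $W$. It is then the image of an endomorphism, hence a direct summand. Thus $W|_\Gamma$ is semisimple.

In the symplectic case $W$ is simple. In the unitary case it is a sum of two nonisomorphic simple modules. They are interchanged by $\sigma$, which is induced by an element of $GL(V)$. ∎

### 3.2. Symplectic and unitary groups

Outside Table II, only ${}^2E_6(2)$ has an exceptional Schur multiplier. Until Proposition 3.6 we assume that $L$ is a quotient of the simply connected finite group of Lie type.

**Proposition 3.3.** *Theorem 3.1 holds for $S=PSp_{2n}(q)$, with $n\ge2$ and $q$ odd.*

*Proof.* 1) Let $n=2$, so $q\ge5$. The character degrees of $Sp_4(q)$ are at most $(q+1)^2(q^2+1)$ [Sri]. Hence
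$$s(d)\le2f(q+1)^2(q^2+1).$$
By [GMST, Theorem 2.1], either $V$ is a Weil module of dimension $(q^2\pm1)/2$, or $d\ge q(q-1)^2/2$. So $V$ is a Weil module and $q=5$, $7$ or $9$. Then $s(d)$ is divisible by $7$, $13$ or $7$, respectively, contrary to Lemma 2.3.

2) Let $n\ge3$. Take a long root subgroup $Z$, and put $Q=O_p(N_L(Z))$ and $u=\dim V^Z$. The weights of the Siegel unipotent radical are quadratic forms in $n\ge3$ variables. They are therefore isotropic, and so $u>0$.

Suppose that $V$ is not a Weil module. Then every nontrivial character of $Z$ occurs in $V$ [GT, Lemma 4.4]. Choose one, $\lambda$, such that
$$\dim V_\lambda+\dim V_{\lambda^{-1}}\le2(d-u)/(q-1).$$
The space $Y=(V_\lambda V_{\lambda^{-1}})^Q$ has dimension $\dim V_\lambda\dim V_{\lambda^{-1}}/q^{2n-2}$. The stabilizer of $\{\lambda,\lambda^{-1}\}$ in $N_G(Z)$ has index at most $(q^{2n}-1)/2$ in $G$. Lemma 2.1(ii), with $X=V^Z$, gives
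$$\frac{d^3}6<s(d)<\frac{q^2}{2(q-1)^2}\,u(d-u)^2\le\frac98\cdot\frac{4d^3}{27}=\frac{d^3}6,$$
a contradiction.

3) Thus $V$ is a Weil module. It lifts to characteristic $0$ and is moved by the diagonal automorphism. By Lemma 2.3 and (3.1), $\mathrm{Ind}_\Delta^{\Gamma'}\theta$ has at most $f$ constituents.

This character has degree $q(q^2-1)/24$, and the character degrees of $O_3(q)$ are at most $q+1$. So $q(q-1)/24\le f$, which gives $q\le5$. If $q=5$, then $\theta$ extends from $\Delta=2\times\mathsf S_4$ to $\Gamma'=2\times\mathsf S_5$, and $\mathrm{Ind}\,\theta$ is reducible. Hence $q=3$.

The degree $(3^n+1)/2$ is excluded in part 3) of the proof of [GT, Proposition 4.7]. ∎

**Proposition 3.4.** *Theorem 3.1 holds for $S=U_n(q)$, $n\ge5$.*

*Proof.* Here $n\ge7$ if $q=2$. Let $Z$ be a long root subgroup and $Q=O_p(N_L(Z))$. Put
$$e=(-1)^n,\qquad x=q^{n-2},\qquad u_0=\frac{x+q}{q+1},\qquad\kappa=\frac{(q^n-e)(q^{n-1}+e)}{q+1}.$$
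Then $(G:N_G(Z))=\kappa/(q-1)$.

Every orbit of nontrivial linear characters of $Q$ has length at least $(q^{n-2}-1)(q^{n-3}-1)$. By Lemma 2.2(i), none occurs in $V$. So $V|_L$ is a Weil module [GMST, Corollary 12.4], and it lifts to a Weil module of $GU_n(q)$. In particular, $\dim V_\lambda=x$ for each nontrivial $\lambda\in\mathrm{Irr}(Z)$, and
$$0<\dim V^Z\le u_0,\qquad d\ge\frac{q(qx-1)}{q+1},\qquad\kappa\le(d+1)(qx+1).$$

1) Let $q$ be odd. Take $X$ and $Y$ as in Proposition 3.3; now $\dim Y=1$. We get $s(d)\le\kappa u_0/2$. Since $u_0\le x/3$, this gives $d(d+2)\le(qx+1)x$. That is impossible, as $d>(q-1)x$.

2) Let $q\ge4$ be even, and work in the complex lift. Choose distinct nontrivial $\alpha,\beta,\gamma\in\mathrm{Irr}(Z)$ with product $1$. Then $U=(V_\alpha V_\beta V_\gamma)^Q$ has dimension $x$.

Let $h$ generate the centre of the Levi factor $GU_{n-2}(q)$. Each $h^j\ne1$ has no nonzero fixed point on $Q/Z$, so its trace on each $V_\lambda$, $\lambda\ne1$, has absolute value $1$. Every element of $Qh^j$ is $Q$-conjugate to an element of $Zh^j$. Hence the trace of $h^j$ on $U$ also has absolute value $1$.

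The eigenspaces of $h$ on $U$ therefore have dimension at most $u_0$. They are invariant under a subgroup of $GU_n(q)$ of index $\kappa$, and even of index $\kappa/3$ if $q=4$.

Enlarge $G$ so that it contains the image of $GU_n(q)$. Modulo scalars, this image is normal of index at most $2f$. It follows that
$$d(d+2)\le c\,(qx+1)u_0,$$
where $c=8$ for $q=4$ and $c=12f$ for $q\ge8$. Since $x\ge q^3$, this contradicts the lower bound on $d$.

3) Let $q=2$. Then $\mathrm{Ind}_\Delta^{\Gamma'}\theta$ has degree $4$, which is not a character degree of $GU_3(2)$. So $W$ is reducible over $GU_n(2)$, and $G$ induces an automorphism outside $PGU_n(2)$.

Such an automorphism sends each Weil module to its dual. Thus $V|_L$ is self-dual but not orthogonal. This forces $n$ to be odd and $d=(2^n-2)/3$ [GT2, Table II]. ∎

### 3.3. The remaining groups

**Proposition 3.5.** *No other simply connected group of Lie type, with $S$ outside Table II, gives an instance of (H).*

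*Proof.* 1) All complex irreducible characters of the simple groups $Sp_{2n}(2^f)$ and ${}^3D_4(q)$ are orthogonal [Vin]. The decomposition map is surjective, so each irreducible Brauer character has odd multiplicity in one of them. It is then orthogonal by Thompson's lemma [GT, Lemma 2.16].

2) The Landazuri–Seitz bounds [LS] contradict (2.1) for the members outside Table II of the families
$$L_2(q),\quad U_3(q),\quad{}^2B_2(q),\quad{}^2G_2(q),\quad G_2(q),\quad{}^2F_4(q),\quad F_4(2^f).$$

3) Each group below has a parabolic subgroup with abelian unipotent radical $Q$ of the stated order. The third column is a lower bound for the lengths of the orbits on nontrivial characters of $Q$. We put $\gamma=3$ for $P\Omega_8^+(q)$, and $\gamma=1$ otherwise.

| $S$ | order of $Q$ | $r\ge$ | $(G:N_G(Q))\le$ |
|---|---|---|---|
| $L_n(q)$, $n\ge3$ | $q^{n-1}$ | $q^{n-1}-1$ | $2\frac{q^n-1}{q-1}$ |
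| $\Omega_{2n+1}(q)$, $n\ge3$, $q$ odd | $q^{2n-1}$ | $q^{n-1}(q^{n-1}-1)$ | $\frac{q^{2n}-1}{q-1}$ |
| $P\Omega^e_{2n}(q)$, $n\ge4$ or $(n,e)=(3,-)$ | $q^{2n-2}$ | $(q^{n-1}-e)(q^{n-2}-1)$ | $\gamma\frac{(q^n-e)(q^{n-1}+e)}{q-1}$ |
| $E_6(q)$ | $q^{16}$ | $(q^3+1)(q^8-1)$ | $2\frac{(q^9-1)(q^8+q^4+1)}{q-1}$ |
| $E_7(q)$ | $q^{27}$ | $(q^9-1)(q^8+q^4+1)$ | $\frac{(q^5+1)(q^9+1)(q^{14}-1)}{q-1}$ |

Lemma 2.2(i) leaves only $L_3(2)$, $L_4(2)$, $L_5(2)$, $L_3(3)$, $U_4(2)$, $U_4(3)$ and $\Omega_8^+(2)$. Up to isomorphism, all are in Table II.

4) Finally, let $S$ be $F_4(q)$ with $q$ odd, ${}^2E_6(q)$, or $E_8(q)$. Let $Z$ be a long root subgroup and $P=N_L(Z)$. Then $Q=O_p(P)$ has order $q^{1+2m}$. Let $K$ be the derived subgroup of a Levi complement, and put $i=(L:P)$.

| $S$ | $m$ | $K$ | $r_0$ | $(q-1)i$ |
|---|---|---|---|---|
| $F_4(q)$ | $7$ | $Sp_6(q)$ | $(q^3+1)(q^4-1)$ | $(q^4+1)(q^{12}-1)$ |
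| ${}^2E_6(q)$ | $10$ | $SU_6(q)$ | $(q^2-1)(q^3+1)(q^5+1)$ | $\frac{(q^4+1)(q^9+1)(q^{12}-1)}{q^3+1}$ |
| $E_8(q)$ | $28$ | $E_7(q)$ | $(q^5+1)(q^9+1)(q^{14}-1)$ | $\frac{(q^{10}+1)(q^{24}-1)(q^{30}-1)}{q^6-1}$ |

We use the known orbits on $\mathrm{Irr}(Q/Z)$, cf. [Hof], [MMT]. The highest weight vectors form one $K$-orbit $\mathcal O$, of length $r_0$. Its stabilizer is $q^{m-1}{:}K_0$, where $K_0=SL_3(q)$, $SL_3(q^2)$ or $E_6(q)$, respectively. Every other nontrivial $P$-orbit has length at least $3qr_0$.

Since $9q^2r_0^2>6i$, Lemma 2.2(i) shows that no nontrivial orbit other than $\mathcal O$ occurs in $V$. Let $a$ be the multiplicity of $\mathcal O$.

A long root subgroup $Z_1\ne Z$ of $Q$ fixes exactly a proportion $1/q$ of $[V,Z]$. Exactly $(q-1)q^{m-1}$ members of $\mathcal O$ are nontrivial on $Z_1$. As $Z_1$ is conjugate to $Z$, we get $\dim[V,Z]=a(q-1)q^m$. Thus $a\ge1$ and $d\ge a\rho$, where $\rho=r_0+(q-1)q^m$.

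The table gives $\rho^3>1.9\,ir_0$. By Lemma 2.2(i), $(1+1/a)(1+2/a)>1.9$, so $a\le3$. Hence $K_0$ acts trivially on $V_\chi$ for the corresponding $\chi\in\mathcal O$. So does its normal closure $K_\chi$.

The orbit $\mathcal O$ contains all nonzero vectors of a $2$-dimensional subspace, so Lemma 2.2(ii) applies. We obtain
$$ir_0/4<s(d)\le|\mathrm{Out}(S)|\,(q-1)\,i,$$
which is false. ∎

**Proposition 3.6.** *Hypothesis (H) cannot hold with $S={}^2E_6(2)$ and $|Z(L)|$ even.*

*Proof.* Here $(G:Z(G)L)\le2$, and $d<16000$ by (2.1). Let $t$ be the involution of $Z(L)$. Let $P$ be the preimage in $L$ of $2^{1+20}{:}U_6(2)$. It is perfect and has index $i=3968055$.

The subgroups $2\cdot{}^2E_6(2){:}2$ and $2^{1+22}.Co_2$ of $B$ give the following information [Atlas].

- $Q=O_2(P)$ is $\langle t\rangle\times2^{1+20}_+$. Write $[Q,Q]=\langle z\rangle$.
- The set $\mathcal A$ of linear characters of $Q$ that are nontrivial on $t$ contains a $P$-orbit of length $1408$. It comes from the suborbits $1+891+1408$ of $Co_2$.

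The orbits of $U_6(2)$ on $2^{20}$ have lengths $1$, $891$, $24948$, $498960$ on singular vectors, and $228096$, $295680$ on nonsingular vectors.

1) Write $V=V_+\oplus V_-$ for the eigenspaces of $z$. Nontrivial projective representations of $U_6(2)$ in odd characteristic or characteristic $0$ have degree at least $21$. So $V_-=E^{\oplus a}$ for a $P$-module $E$ of dimension $1024$. It is orthogonal, because $E|_Q$ is orthogonal and $P$ is perfect.

A conjugate $z'\in Q\setminus Z(Q)$ of $z$ has trace $0$ on $V_-$. Its $(-1)$-eigenspace on $V_+$ therefore has dimension $512a$.

2) Identify $E\otimes E$ with $\mathrm{End}(E)$. Then $(E^{\otimes4})^Q$ has a basis of tensors $y\otimes y$, with $y$ running over $Q/Z(Q)$, and $P$ permutes this basis. The group $\mathsf S_4$ acts through $\mathsf S_3$. One transposition acts as $+1$ for singular $y$ and as $-1$ otherwise.

On the $P$-fixed space its eigenspaces have dimensions $4$ and $2$. So $\dim(\mathrm{Sym}^4E)^P\ge2$, and hence $\dim\mathrm{Hom}_P(E,\mathrm{Sym}^3E)\ge2$.

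Now $W|_L$ is simple, or is a sum of two nonisomorphic conjugate simple modules. In the second case, $\mathrm{Hom}_P(E,-)$ has the same dimension on both. So $W$ is a quotient of $\mathrm{Ind}_P^LE$. Thus $s(d)\le1024\,i$, which gives $d\le2898$ and $a=1$.

3) The orbits on $\mathcal A$ that occur in $V_+$ have length at most $1874$. Their lengths therefore lie in $\{1,672,693,891,1408\}$.

The product of the characters in an orbit of odd length would be a fixed point of $\mathcal A$. This would identify $\mathcal A$ with $2^{20}$ as a $P$-set, contrary to the existence of an orbit of length $1408$.

Next count the pairs consisting of a weight of $V_+$ and a $P$-conjugate of $z'\langle z\rangle$ on which it is $-1$. Their number is $891\cdot512$ or twice that, which is prime to $7$. So the orbits cannot all have length $672$.

Hence $V_+$ is monomial of dimension $1408$, and $d=2432$. The stabilizer $U_4(3){:}2$ of a weight is generated by transvections of $U_6(2)$, which lift to involutions. So the inducing character has order $2$, and $V_+$ is orthogonal.

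This gives a third map from $E$ to $W$, with image in $\mathrm{Sym}^2(V_+)E$. Each simple summand of $W|_L$ now receives at least two independent maps from $E$. So $2s(d)\le1024\,i$ and $d\le2300$, a contradiction. ∎

This proves Theorem 3.1.

## 4. Alternating groups and their covers

**Theorem 4.1.** *Hypothesis (H) cannot hold with $S=\mathsf A_n$, $n\ge12$.*

*Proof.* 1) Let $L=\mathsf A_n$. All simple modules of symmetric groups are orthogonal, so $G=Z(G)L$. Lemma 2.1(ii), applied to $\mathsf S_{n-2}<L$, gives $(d+1)(d+2)\le3n(n-1)$. Thus $d<2n$, and $V$ is the heart of the permutation module [GT3, Lemma 6.1], [JLPW]. This module is orthogonal.

2) Let $V$ be a basic spin module. Let $m\in\{n-1,n-2\}$ be the dimension of the heart. Then $V$ is a spin or half-spin module of $Spin_m(\mathbb F)>L$.

For odd $m$, every automorphism of $L$ is induced by $Spin_m(\mathbb F)$. For even $m$, odd permutations interchange the two basic spin modules of $L$, so $G=Z(G)L$. In both cases $G$ lies in the image of $Spin_m(\mathbb F)$, up to scalars. Since $m\ge10$, this contradicts [GT, Theorem 3.1(i)].

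3) Every other faithful irreducible module of $L=2\mathsf A_n$ satisfies
$$d\ge2^{\lfloor n/2\rfloor-2}(n-4),$$
by [KT]. This contradicts (2.1) for $n\le15$.

Let $n\ge16$, and let $U$ be a simple submodule of $V$ for the preimage of $\mathsf S_{n-2}$. Its restriction to $2\mathsf A_{n-2}$ is semisimple. It has a real character by [GT, Lemma 6.2], so it is self-dual.

Take an element of order $3$ lying over a $3$-cycle of $\mathsf A_{n-2}$. Its two nontrivial eigenspaces on $U$ are dual modules for $2\mathsf A_{n-5}$. So $2\mathsf A_{n-5}$ has nonzero fixed points on $\mathrm{Sym}^2(V)$.

Its normalizer has index $\binom n5$ in $G$. It acts projectively on these fixed points through $\mathsf S_5$ or $2\times\mathsf S_5$, and so has a submodule of dimension at most $12$. Lemma 2.1(ii) gives $(d+1)(d+2)\le72\binom n5$, contrary to the lower bound on $d$. ∎

## 5. Small groups

In Table II, $d_0$ is the upper bound on $d$ given by (2.1). The column $d$ lists the possible dimensions $3\le d\le d_0$ of non-orthogonal irreducible modules of covers of $S$. Here $\ell\ne2,3$, and $\ell$ is not the defining characteristic. This information comes from [HM], [Atlas] and [JLPW], and from [His] and [ModAt] when $d_0>250$.

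**Table II.**

| $S$ | $d_0$ | $d$ | $S$ | $d_0$ | $d$ |
|---|---|---|---|---|---|
| $\mathsf A_5$ | 3 | none | $Sp_6(2)$ | 18 | none |
| $\mathsf A_6$ | 5 | 3, 4 | $\Omega_7(3)$ | 82 | 27 |
| $\mathsf A_7$ | 6 | 3, 4, 6 | $\Omega_8^+(2)$ | 56 | none |
| $\mathsf A_8$ | 9 | none | ${}^2B_2(8)$ | 11 | none |
| $\mathsf A_9$ | 14 | none | $G_2(3)$ | 24 | none |
| $\mathsf A_{10}$ | 21 | none | $G_2(4)$ | 50 | 12 |
| $\mathsf A_{11}$ | 32 | 16 | ${}^2F_4(2)'$ | 32 | 26, 27 |
| $L_2(7)$ | 3 | 3 | $F_4(2)$ | 786 | none |
| $L_2(11)$ | 5 | 5 | $J_2$ | 17 | 6, 14 |
| $L_3(3)$ | 7 | none | $J_3$ | 38 | 18 |
| $L_3(4)$ | 13 | 6, 8, 10, 12 | $Ru$ | 130 | 28 |
| $L_5(2)$ | 28 | none | $Suz$ | 177 | 12, 66, 78 |
| $U_3(3)$ | 7 | 6, 7 | $O'N$ | 178 | 45 |
| $U_3(4)$ | 13 | 12, 13 | $Co_3$ | 160 | none |
| $U_4(2)$ | 10 | 4, 5, 10 | $Co_2$ | 338 | none |
| $U_4(3)$ | 30 | 6, 15, 20, 21 | $Fi_{22}$ | 407 | 351 |
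| $U_5(2)$ | 30 | 10, 11 | $HN$ | 518 | none |
| $U_6(2)$ | 111 | 21 | $Fi_{23}$ | 2296 | none |

**Proposition 5.1.** *Assume (H), with $S$ in Table II. Then Theorem 1.1(iii) or (iv) holds.*

*Proof.* Consider the entries $(S,d)$ that do not appear in those conclusions. The corresponding modules lift to characteristic $0$, except for $(L_3(4),12)$ and $(O'N,45)$, both with $\ell=7$.

For all but five of the liftable entries, $s(d)$ has a prime factor that does not divide $|\mathrm{Aut}(S)|$. Lemma 2.3 excludes these. Seven entries remain.

For $(\mathsf A_7,6)$ and $(U_3(3),7)$, the outer automorphism moves $V$. For $(L_3(4),12)$, no outer automorphism of order $3$ fixes $V$. In these three cases the first inequality of (2.1) fails.

For $(L_3(4),8)$ and $(J_2,14)$, Lemma 2.3 requires a faithful irreducible character of $4_1L_3(4)$, resp. $2J_2$, of degree divisible by $30$, resp. $280$. For $(Ru,28)$, it requires one of $2Ru$ of degree $4060$. There are no such characters [Atlas].

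Finally, $s(45)=16215$ is not the degree of an irreducible $7$-modular Brauer character of $O'N$ [HHM]. The outer automorphism moves $V$, so this excludes $(O'N,45)$. ∎

## 6. Sporadic groups

### 6.1. Four large groups

**Proposition 6.1.** *Hypothesis (H) cannot hold with $S=Fi_{24}'$, $Co_1$, $J_4$ or $Th$.*

*Proof.* We use the minimal degrees in [Jan], and the Brauer characters of $Fi_{23}$ and $Co_2$ in [ModAt].

1) Let $S=Fi_{24}'$, so $783\le d<21200$. The subgroup $Z(G)Fi_{23}$ has index at most $2$ in its normalizer, and this normalizer has index $306936$ in $G$. All simple $Fi_{23}$-modules of dimension less than $21200$ are orthogonal. So Lemma 2.1(ii) gives $d\le1355$.

The only nontrivial simple $Fi_{23}$-module of dimension at most $1355$ has dimension $782$. Hence $V$ or $V^*$ has a nonzero $Fi_{23}$-fixed vector. Then $s(d)\le306936$, a contradiction.

2) Let $S=Co_1$, so $d\le2303$. All simple $Co_2$-modules in this range are orthogonal, and $(S:Co_2)=98280$. Lemma 2.1(ii) gives $d\le766$. The $Co_2$-composition factors of $V$ then have dimension $1$, $23$, $253$, $274$ or $275$. A second application of the lemma gives $d\le544$.

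If $V$ or $V^*$ has a nonzero $Co_2$-submodule of dimension at most $23$, then $d\le237$. In that case $V$ is the orthogonal module of dimension $24$ [HM]. So assume there is no such submodule.

Let $A=2^{12}<2Co_1$ be the group of sign changes. Its orbits of characters have lengths $1$, $276$, $1771$ (even) and $24$, $2024$ (odd). Choose $Co_2$ so that it meets $A$ in $2^{10}$. Each composition factor of dimension at least $253$ contains the $231$ characters of this $2^{10}$ that are indexed by pairs of $22$ points.

This is impossible if $L=2Co_1$, since $V$ then has only $24$ distinct $A$-weights. If $L=Co_1$, then $d\ge276$, so our assumption forces two such factors. The orbit of length $276$ then has multiplicity at least $2$. Thus $d\ge552$, a contradiction.

3) Let $S=J_4$, so $1333\le d\le3822$. Consider the subgroup $A{:}M_{24}$ of index $173067389$, where $A=2^{11}$ is the even Golay cocode.

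The nontrivial characters of $A$ are the $759$ octads and the $1288$ pairs of complementary dodecads. Their stabilizers are $2^4{:}\mathsf A_8$ and $M_{12}{:}2$. Each orbit contains three characters with product $1$.

A nontrivial weight space has dimension at most $5$, so $2^4{:}\mathsf A_8$, resp. $M_{12}$, acts trivially on it. If $M_{12}{:}2$ acts by its sign character, replace the complement $M_{24}$ by its conjugate under an odd cocode word. This twists that action by the sign character.

Lemma 2.2(ii) now gives $s(d)\le173067389<s(1333)$, a contradiction.

4) Let $S=Th$, so $d\le1217$. Put $H=2^5\cdot L_5(2)$ and $A=O_2(H)$. For $1\ne z\in A$, let $C=C_S(z)=Q.\mathsf A_9$, where $Q=2^{1+8}_+$. We use the following facts [Atlas], [Th2].

- $S=\langle C,H\rangle$, $A<Q$, and $D=C\cap H=Q.\mathsf A_8$.
- The nontrivial linear characters of $Q$ form orbits of lengths $120$ and $135$. The first has stabilizer $L_2(8){:}3$.
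- In the complex module of dimension $248$, the stabilizer $H_\mu$ of a nontrivial weight $\mu$ of $A$ acts on its $8$-dimensional weight space as $2\mathsf A_8$.

Let $a$ and $b$ be the multiplicities in $V$ of the two orbits. A nontrivial character of $A/\langle z\rangle$ has eight extensions in each orbit. So all $31$ spaces $V_\mu$ have dimension $8(a+b)$, and $a+b\le4$.

In the $L_5(2)$-module $V^A$, the nontrivial weights of $Q/A$ have multiplicity $b\le4$. By [JLPW], all its composition factors occur in the permutation module of degree $31$. Hence all composition factors of $V^Q|_{\mathsf A_8}$ occur in a permutation module of degree $15$.

No nontrivial simple $\mathsf A_9$-module has this property [JLPW]. So $b=0$. Then $V^A=V^Q$ is invariant under $C$ and $H$, and is therefore zero.

Let $V_\pm$ be the eigenspaces of $z$. Since $a\le4$, the group $Q.L_2(8)$ acts by scalars on the corresponding weight space of $V_+$. Also $C=D\cdot(Q.L_2(8))$. So every $D$-submodule of $V_+$ is a $C$-submodule.

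The module $V_-$ is the tensor product of the $16$-dimensional module of $Q$ with a faithful $2\mathsf A_9$-module of dimension $8a\le32$. All composition factors of the latter have dimension $8$. Choose a simple $C$-submodule $U\subseteq V_-$, of dimension $128$, and a weight $\mu$ with $\mu(z)=-1$.

The group $O_2(H_\mu)$ acts by scalars on $V_\mu$. Indeed, comparison with the module of dimension $248$ shows that its characters above $\mu$ are linear, and form orbits of lengths $1$ and $15$. The second orbit would give a $D_\mu$-submodule of $V_\mu$ whose dimension is divisible by both $15$ and $8$.

Since $H_\mu=O_2(H_\mu)D_\mu$, the space $U_\mu$ is $H_\mu$-invariant. Its $H$-translates span a module of dimension $248$ that meets $V_-$ in $U$. This module is also $C$-invariant, by what we proved about $V_+$. So $d=248$, and $V$ is orthogonal [HM], a contradiction. ∎

### 6.2. The Monster

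We recall what we need from [Con] and [CS, Chapter 10]; see also [Sey]. Let $\Lambda$ be the Leech lattice in standard coordinates, and put $\Lambda_{\mathbb F}=\Lambda\otimes\mathbb F$. Let $\Omega\in\Lambda/2\Lambda$ be the class of $(8,0^{23})$.

Let $C_1=A{:}M_{24}<2Co_1$ be the monomial subgroup, where $A=2^{12}$. The characters of $A$ are the cocode words: the zero word, $24$ points, $276$ pairs, $2024$ triples and $1771$ sextets.

**(M1)** The Monster has an involution $z$ with centralizer $C=Q.Co_1$, where $Q=2^{1+24}_+$. Both $Q/\langle z\rangle$ and its character group are identified with $\Lambda/2\Lambda$. The nonzero classes form three orbits:

| type | 2 | 3 | 4 |
|---|---|---|---|
| number of classes | 98280 | 8386560 | 8292375 |
| number with odd product with $\Omega$ | 49152 | 4194304 | 4145152 |

**(M2)** Let $z'\in Q$ lie over $\Omega$. Let $H$ and $N$ be the normalizer and the centralizer of $\langle z,z'\rangle$, and put $D=C\cap H=QN$. Then $M=\langle C,H\rangle$ satisfies the hypotheses of Lemma 2.4, with $\varepsilon|_Q=\Omega$. The group $D/Q$ is the image of $C_1$ in $Co_1$.

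Put $Q_1=O_2(C_M(z'))$. Then $R=Q\cap Q_1$ contains $z$, lies in $N$, and is normal in $H$. The groups $Q_1\cap N$ and $A$ have the same image in $Co_1$.

**(M3)** Fix a sextet. It determines a $2$-space of $\Lambda/2\Lambda$ containing $\Omega$, on whose nonzero vectors the stabilizer $H_1<2Co_1$ induces $\mathsf S_3$. Lemma 2.4 applies to $2Co_1=\langle C_1,H_1\rangle$, with $D_1=A{:}(2^6{:}3\mathsf S_6)$. The character $\varepsilon_1|_A$ is the chosen sextet.

**(M4)** For $\ell\ge5$, the reduction $Y$ of the module of dimension $196883$ is orthogonal. As a $C$-module, $Y=Y_0\oplus Y_2\oplus Y_-$, where:

- $Y_0=Y^Q$ is the space of traceless symmetric $24\times24$ matrices;
- $Y_2$ is a sum of $1$-dimensional weight spaces, one for each class of type $2$;
- $Y_-=T\otimes\Lambda_{\mathbb F}$, where $T|_Q$ is irreducible of dimension $4096$.

**Proof of Theorem 1.2.** Let $V$ be a nontrivial irreducible $\mathbb FM$-module of dimension $d<16582679$. Let $V_\pm$ be the eigenspaces of $z$.

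1) *The weights of $Q$.* The element $z'$ is conjugate to $z$ and has Brauer character value $0$ on $V_-$. So $\dim V_-$ is twice the dimension of the $(-1)$-eigenspace of $z'$ on $V_+$.

A weight of type $4$ would therefore give
$$d\ge8292375+2\cdot4145152=16582679.$$
A weight of type $3$ would give a still larger bound. Hence $V_+=V^Q\oplus V_2$, where $V_2$ is the sum of the weight spaces of type $2$.

Let $a$ be their common dimension. Then $\dim V_-=98304a$, and $1\le a\le84$.

2) *We show that $V_-\cong Y_-^{\oplus a}$.* Write $V_-=T\otimes X$, where $X$ is a $2Co_1$-module on which the centre acts as $-1$. Since $\dim X=24a<2024$, the $A$-weights of $X$ are the $24$ points, each with multiplicity $a$.

An involution $\sigma_1\in M_{24}$ of shape $1^82^8$ is conjugate in $2Co_1$ to the sign change on an octad. So its Brauer character value on $X$ is $8a$. It must then act trivially on the eight weight spaces that it fixes.

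Thus $M_{23}$ acts trivially on a weight space, and $X|_{C_1}\cong\Lambda_{\mathbb F}^{\oplus a}$. The weights of $\Lambda_{\mathbb F}\otimes\varepsilon_1$ are triples, which do not occur in $X$. Lemma 2.4 gives $X\cong\Lambda_{\mathbb F}^{\oplus a}$ as a $2Co_1$-module.

3) *We show that $V_2\cong Y_2^{\oplus a}$.* The group $H$ permutes the three nontrivial characters of $\langle z,z'\rangle$ transitively. By 2), each of their weight spaces in $V$ is isomorphic, as an $N$-module, to $a$ copies of the corresponding space in $Y$.

Let $\lambda$ be the class of $(-3,1^{23})$, so that $\lambda(z')=-1$. The only other linear character of $Q$ that agrees with $\lambda$ on $Q\cap N$ is $\lambda+\Omega$, which has type $3$. Hence $V_\lambda\cong Y_\lambda^{\oplus a}$ as $N_\lambda$-modules.

The group $N_\lambda$ maps onto the subgroup $M_{23}$ of $C_\lambda/Q=Co_2$. So $M_{23}$ acts trivially on $Y_\lambda^*\otimes V_\lambda$. Since $Co_2$ is simple, it acts trivially too, and the claim follows.

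4) *The module $V^Q$ over $C_1$.* By 3), there is an isomorphism of $N$-modules
$$[V^R,Q\cap N]\cong[Y^R,Q\cap N]^{\oplus a}.$$
Conjugating by an element of $H$, we may replace $Q\cap N$ by $Q_1\cap N$. Now take the fixed points of $Q\cap N$. Since $\Omega$ is not a weight of $V$ or $Y$, we obtain
$$[V^Q,A]\cong[Y_0,A]^{\oplus a}\tag{6.1}$$
as $C_1$-modules. In particular, the nontrivial $A$-weights of $V^Q$ are the $276$ pairs, each with multiplicity $a$.

Let $\varphi_0$ be the Brauer character of the $M_{24}$-module $V_0=(V^Q)^A$. The corresponding module $Y_0^A$ is the heart of the permutation module, of dimension $23$.

By (6.1), the difference between the characters of $V^Q$ and $Y_0^{\oplus a}$ is constant on $A$. Both $\sigma_1$ and an involution $\sigma_2\in M_{24}$ of shape $2^{12}$ are conjugate into $A$. Hence
$$\varphi_0(1)-\varphi_0(\sigma_1)=16a,\qquad\varphi_0(1)-\varphi_0(\sigma_2)=24a.$$
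So $V_0\ne0$, and $\varphi_0(1)-3\varphi_0(\sigma_1)+2\varphi_0(\sigma_2)=0$.

For $\ell\ge5$, this expression vanishes on the irreducible Brauer characters of $M_{24}$ of degrees $1$ and $23$. It is positive on all the others [JLPW]. Thus $V_0$ has only these two kinds of composition factor.

Suppose that $V_0$ has a trivial submodule. No sextet is a weight of $V^Q$, so Lemma 2.4 gives a nonzero vector fixed by $C$. Since $\Omega$ is not a weight of $V$, a second application gives a nonzero vector fixed by $M$. This is absurd.

So $Y_0^A$ embeds in $V_0$. Together with (6.1), this gives
$$\dim\mathrm{Hom}_{C_1}(Y_0,V^Q)\ge a+1.$$

5) *A map from $Y_0$ to $V^Q$.* The weights of $Y_0\otimes\varepsilon_1$ are sextets, except for the $36$ pairs that lie inside tetrads of the chosen sextet. These pairs form one $D_1$-orbit and have multiplicity $1$. Therefore
$$\dim\mathrm{Hom}_{D_1}(Y_0\otimes\varepsilon_1,V^Q)\le a.$$
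By Lemma 2.4, $\mathrm{Hom}_C(Y_0,V)\ne0$. With 2) and 3), we get
$$\dim\mathrm{Hom}_C(Y,V)\ge2a+1.$$

6) *A map from $Y$ to $V$.* We bound $\dim\mathrm{Hom}_D(Y\otimes\varepsilon,V)$ one summand at a time.

- The module $Y_0\otimes\varepsilon$ has weight $\Omega$, so it contributes $0$.
- For $\lambda$ of type $2$, the class $\lambda+\Omega$ has type $2$ only if $\lambda$ has shape $(\pm4^2,0^{22})$. These $552$ classes form one $D$-orbit, so $Y_2\otimes\varepsilon$ contributes at most $a$.
- The $D$-module $Y_-\otimes\varepsilon$ is simple of dimension $98304$, so it contributes at most $a$.

Lemma 2.4 now shows that $\mathrm{Hom}_M(Y,V)\ne0$, so $V$ is a quotient of $Y$. By 1) and 4),
$$d\ge98304+98280+276+23=196883.$$
Therefore $V\cong Y$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.1.** The assertion on $\ell$ is [GT, Lemma 2.1].

1) Let $k\ge4$. By [GT, Theorems 1.1, 1.2], either (i), (ii) or (iv) holds, or $L=M$, $\ell\in\{5,7\}$ and $d<8900000$. In the last case $V|_L$ is orthogonal by Theorem 1.2. Then $\mathrm{Sym}^k(V)$ is reducible [GT, Lemma 2.13].

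2) Let $k=3$, and suppose that (i) and (ii) fail. By [GT, Proposition 2.14 and Theorem 3.1], we may adjust $G$ by scalars so that it is finite and one of the following holds:

- hypothesis (H);
- $G$ normalizes an irreducible $p$-group of symplectic type, and $d=p^n$.

In the second case, odd $p$ is excluded for $d>4$ by [GT, Theorem 5.1]. For $d=3$, the fixed space of $3^{1+2}$ on $W$ is a proper nonzero submodule. So $p=2$, and (iii)(a) holds.

Assume (H). Groups of Lie type and alternating groups are covered by Theorems 3.1 and 4.1 and Proposition 5.1.

By [GT, §7 and Table I], $S$ is none of $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_1$, $HS$, $McL$, $He$. The same reference shows that $d=10$ if $S=M_{12}$. After Propositions 5.1 and 6.1, only $Ly$, $B$ and $M$ remain.

For these groups, (2.1) gives the upper bounds in (v). If $\ell$ does not divide $|S|$, or $\ell=0$, all modules within these bounds are orthogonal [Atlas]. For $Ly$, the minimal degree is $2480$ when $\ell\ge7$ [Jan]. For $\ell=5$, its only nontrivial irreducible module of dimension at most $250$ is orthogonal [HM]. The lower bound for $M$ comes from Theorem 1.2.

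3) For the converse, (i), (ii) and the first two rows of Table I are covered by [GT]. Proposition 3.2 gives (iii)(b) and (c).

In (iii)(a), take the full normalizer. Then $W\cong V^*\otimes X$, where $X$ is a projective representation of $Sp_{2n}(2)$ of degree $(2^n+1)(2^n+2)/6$. It is irreducible in characteristic $0$ by [GT2, Theorem 1.6] and [BNRT]. It affords a Weil character, which stays irreducible modulo every $\ell\ge5$; see [GT1], and [JLPW] for $n\le3$.

The last row of Table I gives complex examples by [GT2, Theorem 1.6], [BNRT] and [GT, Table I], except for $(4,2\mathsf A_6)$. In that case $W|_L$ is the sum of the two faithful characters of degree $10$, and they are fused in $2\mathsf S_6$ [Atlas]. ∎

**Proof of Corollary 1.3.** By Theorem 1.1, the Monster does not occur for $k\ge4$. So the additional hypothesis in [GT, Corollary 1.6] is vacuous, which gives the first statement. The second follows from Table I. ∎

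## References

[Atlas] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.

[BNRT] E. Bannai, G. Navarro, N. Rizo and P. H. Tiep, Unitary $t$-groups, *J. Math. Soc. Japan* **72** (2020), 909–921.

[Con] J. H. Conway, A simple construction for the Fischer–Griess monster group, *Invent. Math.* **79** (1985), 513–540.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer, 1999.

[Ger] P. Gérardin, Weil representations associated to finite fields, *J. Algebra* **46** (1977), 54–101.

[GS] R. L. Griess and S. D. Smith, Minimal dimensions for modular representations of the Monster, *Comm. Algebra* **22** (1994).

[GMST] R. M. Guralnick, K. Magaard, J. Saxl and P. H. Tiep, Cross characteristic representations of symplectic and unitary groups, *J. Algebra* **257** (2002), 291–347.

[GT] R. M. Guralnick and P. H. Tiep, Symmetric powers and a problem of Kollár and Larsen, *Invent. Math.* **174** (2008), 505–554; arXiv:0810.0853.

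[GT1] R. M. Guralnick and P. H. Tiep, Cross characteristic representations of even characteristic symplectic groups, *Trans. Amer. Math. Soc.* **356** (2004), 4969–5023.

[GT2] R. M. Guralnick and P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, *Represent. Theory* **9** (2005), 138–208.

[GT3] R. M. Guralnick and P. H. Tiep, The non-coprime $k(GV)$ problem, *J. Algebra* **293** (2005), 185–242.

[HHM] A. Henke, G. Hiss and J. Müller, The 7-modular decomposition matrices of the sporadic O'Nan group, *J. London Math. Soc.* **60** (1999).

[His] G. Hiss, Decomposition matrices of the Chevalley group $F_4(2)$ and its covering group, *Comm. Algebra* **25** (1997).

[HM] G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, *LMS J. Comput. Math.* **4** (2001), 22–63; Corrigenda, **5** (2002), 95–126.

[Hof] C. Hoffman, Projective representations for some exceptional finite groups of Lie type, in: *Modular Representation Theory of Finite Groups*, de Gruyter, 2001, 223–230.

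[Jan] C. Jansen, The minimal degrees of faithful representations of the sporadic simple groups and their covering groups, *LMS J. Comput. Math.* **8** (2005), 122–144.

[JLPW] C. Jansen, K. Lux, R. A. Parker and R. A. Wilson, *An Atlas of Brauer Characters*, Oxford University Press, 1995.

[KT] A. S. Kleshchev and P. H. Tiep, Small-dimensional projective representations of symmetric and alternating groups, *Algebra Number Theory* **6** (2012).

[LS] V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* **32** (1974), 418–443.

[MM] K. Magaard and G. Malle, Irreducibility of alternating and symmetric squares, *Manuscripta Math.* **95** (1998), 169–180.

[MMT] K. Magaard, G. Malle and P. H. Tiep, Irreducibility of tensor squares, symmetric squares and alternating squares, *Pacific J. Math.* **202** (2002), 379–427.

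[MRT] K. Magaard, G. Röhrle and D. M. Testerman, On the irreducibility of symmetrizations of cross-characteristic representations of finite classical groups, arXiv:1201.2057.

[ModAt] *The Modular Atlas*, decomposition matrices, www.math.rwth-aachen.de/~MOC.

[Nav] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.

[Sey] M. Seysen, A computer-friendly construction of the monster, arXiv:2002.10921.

[Sri] B. Srinivasan, The characters of the finite symplectic group $Sp(4,q)$, *Trans. Amer. Math. Soc.* **131** (1968), 488–525.

[Th1] J. G. Thompson, Uniqueness of the Fischer–Griess monster, *Bull. London Math. Soc.* **11** (1979), 340–346.

[Th2] J. G. Thompson, A conjugacy theorem for $E_8$, *J. Algebra* **38** (1976), 525–530.

[Vin] C. R. Vinroot, Totally orthogonal finite simple groups, *Math. Z.* **294** (2020).

[Wal] G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, *J. Austral. Math. Soc.* **3** (1963), 1–62.

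[Won] M. J. Wonenburger, Transformations which are products of two involutions, *J. Math. Mech.* **16** (1966), 327–338.
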